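# Small value estimates at and near the Dirichlet exponent

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be $\mathbb G_a$, $\mathbb G_m$ or $\mathbb G_a\times\mathbb G_m$, and let $d=\dim G$. Let $\mathcal D$ be the derivation $\partial_X$, $Y\partial_Y$ or $\partial_X+Y\partial_Y$ respectively. We write the group law additively. Fix $\gamma_1,\dots,\gamma_m\in G(\mathbb C)$ and put $\gamma(i)=\sum i_k\gamma_k$ for $i\in\mathbb Z^m$. Consider the following property.

> **SV($\nu$).** For every large integer $n$ there is a non-zero polynomial $P_n$ of degree at most $n$, with integer coefficients of absolute value at most $\exp(n^\beta)$, such that
> $$|\mathcal D^jP_n(\gamma(i))|\le \exp(-n^\nu)\qquad(0\le i_1,\dots,i_m\le n^\sigma,\ \ 0\le j<n^\tau).$$

Roy [R1] proved that Schanuel's conjecture is equivalent to a statement about polynomials of this kind on $\mathbb G_a\times\mathbb G_m$. He then began a search for criteria that use all the small values at once.

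Put $c=0$ for $\mathbb G_a$ and $c=1$ otherwise. We assume
$$\sigma>0,\quad \tau\ge0,\quad \eta:=d-m\sigma-\tau>0,\quad \beta>1,\quad \beta\ge1+c\sigma .$$
If $d=2$ we also assume $\tau>1$ and $\beta>m\sigma+\tau$. The box principle gives SV($\nu$) for arbitrary points whenever
$$\nu<\nu_0:=d+\beta-m\sigma-\tau .$$
So $\nu_0$ is the best threshold that a transcendence criterion can have.

### Previous results

These are the best results known to me. Those outside [R2] are quoted from memory.

* For $d=1$ and $\sigma=0$, the threshold $\nu_0$ is due to Gel'fond ($\tau=0$) and Laurent–Roy [LR].
* For $\mathbb G_m$ and independent points of transcendence degree one, Roy [R2] excludes SV($\nu$) for $\nu>1+\beta-g_m\sigma-\tau$. Here $g_1=5/11$, and $g_m=(3m-1)/(m+5)<3$ for $m\ge2$. He suggests that $g_m=m$ should be admissible.
* For $\mathbb G_a$, Roy [R3] obtains the coefficient $3/4$ for $m=1$. For $m=2$ he obtains $1$, or $4/3$ when $\gamma_2$ is rational. He reaches the optimal exponent for translates of one point by a rational progression.
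* For $\mathbb G_a\times\mathbb G_m$ and a single point, Roy [R4] proves algebraicity when $\nu>2+\beta-\tau+\frac{(\tau-1)(2-\tau)}{1+\beta-\tau}$. Nguyen and Roy [NR] treat translates of one point by multiples of a rational point, without derivatives.

### New results

Put $a=1-\tau+c\sigma$ and $b=\beta-\tau$, so that $a\le b$.

**Theorem 1.** *Let $d=1$. Suppose that $\gamma_1,\dots,\gamma_m$ are $\mathbb Z$-independent and generate a field of transcendence degree one. Let $1\le\ell\le m$ be such that $\gamma_k$ is algebraic for $k>\ell$ (the choice $\ell=m$ is always allowed). Then SV($\nu$) is false if*
$$\nu>\nu_0+(\ell-1)\sigma\,\min\Big\{\frac{(m+c)\sigma}{a+(\ell-1)\sigma},\ \frac ab\Big\}.$$

For $\ell=1$ this is best possible. **It proves the estimate proposed by Roy for $m=1$, and for every $m$ when only one generator is transcendental**, on both $\mathbb G_m$ and $\mathbb G_a$.

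In general, the distance to $\nu_0$ is of second order in $\sigma$, and it tends to $0$ as $\beta\to\infty$. On $\mathbb G_m$, the bounded coefficient $g_m$ is always replaced by one that is at least $(m^2+1)/(2m)>g_m$.

The second theorem allows any transcendence degree and includes dimension two. It uses the usual technical hypothesis of algebraic independence theory. Let $\xi(i)=\gamma(i)-1\in\mathbb C$ for $\mathbb G_m$, and let $\xi(i)$ be the $X$-coordinate of $\gamma(i)$ otherwise.

> **(TH)** For each $\epsilon>0$, we have $|\xi(i)|\ge\exp(-|i|^\epsilon)$ for all but finitely many $i\in\mathbb Z^m$.

This holds for almost all points. On $\mathbb G_a\times\mathbb G_m$ with $m=1$, it only says that $\xi(1)\neq0$.

**Theorem 2.** *Assume (TH) and SV($\nu$). Then $\gamma_1,\dots,\gamma_m$ are all algebraic in each of the following cases.*

*(a) $d=1$ and $\displaystyle \nu>\nu_0+\frac{2(m-1)\sigma\eta}{b+2\eta}$.*

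*(b) $G=\mathbb G_a\times\mathbb G_m$ and, with $\sigma_*=m\sigma b/(b+2\eta+1)$,*
$$\nu>2+\beta-\sigma_*-\tau+\frac{(\tau-1)(2-\sigma_*-\tau)}{1+\beta-\tau}.$$

Both thresholds are $\nu_0+O(1/\beta)$. The threshold in (b) is always below that of [R4]. To my knowledge, (b) is the first estimate on $\mathbb G_a\times\mathbb G_m$ in this range that gains from translations by transcendental points.

**What is not proved.** I do not reach $\nu_0$ exactly when $\ell\ge2$ or $d=2$. The parameters in Theorem 2 are not those of the conjecture in [R1], and I claim no new case of Schanuel's conjecture.

**Method.** We approximate many points $\gamma(i)$ by zeros of $P_n$ and divide these zeros by small integers, as in [R2]. The new step is to interleave these divisions with changes of scale. Liouville's inequality, summed over the whole family, shows that most of the divided points are zeros of $P_{n'}$ for a slightly smaller $n'$. This bounds their total degree and height in terms of $n'$, so the step can be repeated. We end with points that have the size of a low scale and the precision of a high one.

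## 2. Algebraic points near the subgroup

Assume SV($\nu$) with $\nu>\nu_0$. In particular $\nu>\beta$. Put
$$N=n^\sigma,\quad T=n^\tau,\quad U=n^\nu,\quad \kappa=d+\beta-\tau-\nu,\quad \Gamma(n)=\{\gamma(i):1\le i_k\le N\}.$$
Thus $\nu-\nu_0=m\sigma-\kappa$. The integer $n$ is always large. Constants in $\ll$ and $O$ do not depend on $n$, and $f\lesssim g$ means $f\le n^{o(1)}g$. We write $\|F\|$ for the sum of the absolute values of the coefficients of $F$, and $M(F)$ for its Mahler measure.

Our conditions on $\nu$ are strict, so a factor $e^{O(n^\beta)}$ in the values is harmless. Hence the theorems also apply to the divided derivatives used in [R2]. If $d=2$, we may also assume $Y\nmid P_n$, because $\mathcal D^j(Y^{-r}P)=Y^{-r}(\mathcal D-r)^jP$.

For $\alpha\in G(\overline{\mathbb Q})$, let $h(\alpha)$ be the absolute logarithmic Weil height of $(1:\alpha)$. For a finite set $Z$, put $h(Z)=\sum_{\alpha\in Z}h(\alpha)$. *Stable* means stable under $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$. We use Liouville's inequality in the following form: for an algebraic number $z\ne0$,
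$$\text{the mean of }\log^+(1/|z'|)\text{ over the conjugates $z'$ of $z$ is at most }h(z).\tag{1}$$

Let $\exp_G:\mathbb C^d\to G(\mathbb C)$ be the exponential map, and let $\mathbf 1=(1,\dots,1)$. For $V\ge1$, say that $\alpha$ is **$V$-close** to $g$ if
$$\alpha=g+\exp_G(t\mathbf 1+s)\quad\text{with } t\in\mathbb C,\ s\in\mathbb C^d,\ |t|\le e^{-V},\ |s|\le e^{-TV}.$$
This property persists when $V$ or $n$ is decreased. Finally, define the stable set
$$\mathcal Z(n)=\{\alpha\in G(\overline{\mathbb Q}):\mathcal D^jP_n(\alpha)=0\text{ for }0\le j<T/2\}.$$

**Lemma 3.** *Let $Z$ be a finite stable set. The number of points of $Z\setminus\mathcal Z(n)$ that are $V$-close to some point of $\Gamma(n)$ is*
$$\ll\frac{n^\beta|Z|+n\,h(Z)}{\min(U,TV)} .$$

*Proof.* Let $g\in\Gamma(n)$ and $F=\mathcal D^jP_n$ with $j<T/2$. Then $\log\|F\|\ll n^\beta$, and $|F(g+\exp_Gz)|\le e^{O(n^\beta)}$ for $|z|\le2$. For $|t|,|s|\le1/2$, Taylor's formula and Cauchy's inequalities give
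$$|F(g+\exp_G(t\mathbf 1+s))|\le e^{O(n^\beta)}\big(e^{-U}+|t|^{T-j}+|s|\big).\tag{2}$$
For each Galois orbit $\mathcal O\subset Z\setminus\mathcal Z(n)$, choose such an $F$ that does not vanish on $\mathcal O$. By (1),
$$\sum_{\alpha\in \mathcal O}\log^+(1/|F(\alpha)|)\le|\mathcal O|\log\|F\|+n\,h(\mathcal O).$$
By (2), each $V$-close point contributes at least $\frac12\min(U,TV)-O(n^\beta)$ to the left side. Now sum over the orbits. ∎

Call $E\subset\Gamma(n)$ **separated** if $d=2$ and (TH) holds, or if $d=1$ and
$$\max_{g\in E}\sum_{g'\in E\setminus\{g\}}\log^+\frac2{|g-g'|}=o(|E|\,n^{\nu-1}).\tag{3}$$
Here $|g-g'|$ is the distance in $\mathbb C$. Since $\nu-1>c\sigma$, (TH) implies (3).

**Proposition 4.** *There are integers $\mu_\alpha\ge0$ for $\alpha\in G(\overline{\mathbb Q})$, constant on Galois orbits, with the following properties.*

*(a) We have $\sum\mu_\alpha\le n^d$ and $\sum\mu_\alpha h(\alpha)\ll n^{d-1+\beta}$, and $\mu_\alpha\ge T/4$ on $\mathcal Z(n)$. In particular,*
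$$|\mathcal Z(n)|\ll n^{d-\tau},\qquad h(\mathcal Z(n))\ll n^{d-1+b}.\tag{4}$$

*(b) Let $E\subset\Gamma(n)$ be separated, with $|E|\gtrsim n^{\kappa+\delta}$ for a fixed $\delta>0$. For at least half of the $g\in E$, there are pairwise disjoint sets $\Omega_g$ and numbers $1\le v_\alpha\le U/T$ such that each $\alpha\in\Omega_g$ is $v_\alpha$-close to $g$ and*
$$\sum_{\alpha\in\Omega_g}\mu_\alpha v_\alpha\ge U/8 .$$

*Proof for $d=1$.* (The case $d=2$ is treated in §6.) Let $\mu_\alpha$ be the multiplicity of $\alpha$ as a root of $P_n$. Part (a) follows from $\sum\mu_\alpha h(\alpha)\le\log M(P_n)$.

Let $g\in E$. By (2), we have $|P_n|\le e^{-U+O(n^\beta)}$ on the circle with centre $g$ and radius $e^{-U/T}$. The leading coefficient of $P_n$ is a non-zero integer, so Jensen's formula gives
$$\sum_{P_n(\alpha)=0}\mu_\alpha w(\alpha,g)\ge U-O(n^\beta),\qquad w(\alpha,g):=\min\Big(\frac UT,\ \log^+\frac1{|\alpha-g|}\Big).$$

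Assign each root to a nearest point of $E$. If $\alpha$ is assigned to $g$, then $|\alpha-g'|\ge|g-g'|/2$ for all $g'\in E$. By (3), the total contribution of the roots to points to which they are not assigned is $o(|E|U)$. So at least half of the $g\in E$ receive at least $U/2$ from their own roots.

Discard the roots with $w(\alpha,g)<U/(4n)$, which together contribute at most $U/4$. Since $\nu-1>c\sigma$, each remaining root lies in $G$ and is $v_\alpha$-close to its point $g$, with $v_\alpha=w(\alpha,g)/2$. ∎

## 3. The descent

Assume that the $\gamma_k$ are $\mathbb Z$-independent, as they are under (TH). Fix $0<\lambda<1$.

* If $d=1$, fix $\ell\ge1$ such that $\gamma_k$ is algebraic for $k>\ell$, and put $\chi=(m-\ell+1)\sigma$.
* If $d=2$, put $\ell=m$ and $\chi=0$.

We assume that
$$\delta:=m\sigma(1-\lambda)+\chi\lambda-\kappa>\begin{cases}0&(d=1),\\[2pt] \dfrac{(\tau-1)(2-\tau-m\sigma(1-\lambda))}{1+\beta-\tau}&(d=2).\end{cases}\tag{5}$$
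In both cases $\delta>0$.

Fix an integer $K$ that is large in terms of these parameters. For $0\le k\le K$ put
$$\lambda_k=\lambda(1-k/K),\qquad n_k=\lceil n^{1-\lambda_k}\rceil .$$
Let $N_0=\lfloor n^{\sigma(1-\lambda)}\rfloor$. Let $A=\lfloor n^{\sigma\lambda/K}\rfloor$ if $d=1$, and $A=1$ if $d=2$.

Given $I_0\subset\{1,\dots,N_0\}^m$ with $|I_0|\gg N_0^m$, define
$$I_{k+1}=\big\{qi-r:\ i\in I_k,\ 1\le q\le A,\ r\in\{0\}^\ell\times\{0,\dots,q-1\}^{m-\ell}\big\}.$$
Then $\gamma(I_k)\subset\Gamma(n_k)$. In a representation $qi-r$ of a given vector, $q$ divides the first coordinate, and $q$ determines $i$ and $r$. By the divisor bound, each vector has $n^{o(1)}$ representations. Therefore $E=\gamma(I_K)$ has cardinality
$$L=n^{\kappa+\delta+o(1)} .$$

**Proposition 5.** *Let $n$ run through an infinite set for which $E$ is separated. For large such $n$, there are numbers $\mu\ge1$ and $V\gtrsim n^{b+\delta}$, a stable set $Z_0\subset\mathcal Z(n_0)$, and an index $i\in I_0$ with the following properties. First,*
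$$|Z_0|\lesssim n^{d+c\sigma\lambda}/\mu,\qquad h(Z_0)\lesssim n^{d-1+\beta}/\mu .$$
*Second, $Z_0$ contains $p\ge1$ points that are $V$-close to $\gamma(i)$, with $pV\gtrsim n^\nu/\mu$.*

*Proof.* Apply Proposition 4(b), and sort the pairs $(\mu_\alpha,v_\alpha)$ into $O(\log^2n)$ dyadic classes $[\mu,2\mu)\times[V,2V)$. One class contributes $\gtrsim U$ at each of $\gtrsim L$ points $g$. Let $\Omega$ be the set of all $\alpha$ in this class attached to those points, and let $Z=\{\alpha:\mu_\alpha\ge\mu\}$. Then $V\le U/T$ and
$$|\Omega|\gtrsim L,\quad \mu|\Omega|V\gtrsim LU,\quad |Z|\le n^d/\mu,\quad h(Z)\ll n^{d-1+\beta}/\mu .\tag{6}$$
Since $\Omega\subset Z$, we get $V\gtrsim LU/n^d\gtrsim n^{b+\delta}$.

For $k=K,\dots,0$ we construct sets $\Omega_k\subset Z_k\subset\mathcal Z(n_k)$, with $Z_k$ stable. Each point of $\Omega_k$ will carry a label $i\in I_k$ and be $V$-close to $\gamma(i)$. We will also have
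$$|\Omega_k|\gg|\Omega|n^{-\chi\lambda_k},\quad |Z_k|\lesssim n^{d+c\sigma\lambda_k}/\mu,\quad h(Z_k)\lesssim n^{d-1+\beta}/\mu.\tag{7}$$

*Step 1: division.* We first construct sets $\Omega'\subset Z'$ with all these properties except the inclusion in $\mathcal Z(n_k)$. For $k=K$, take $\Omega$ and $Z$.

For $k<K$, write each label in $\Omega_{k+1}$ as $qi-r$. There are at most $n^{\chi\lambda/K}$ pairs $(q,r)$. Keep only the points with the most frequent pair. Replace each such point $\alpha=\gamma(qi-r)+\exp_G(t\mathbf 1+s)$ by
$$\alpha'=\gamma(i)+\exp_G\big((t\mathbf 1+s)/q\big),$$
with label $i$. These points form $\Omega'$. Each is $V$-close to its $\gamma(i)$. They are algebraic and distinct, because $q\alpha'=\alpha+\gamma(r)$.

Let $Z'$ be the set of all solutions $z'$ of $qz'=z+\gamma'$, where $z\in Z_{k+1}$ and $\gamma'$ is one of the $O(1)$ conjugates of $\gamma(r)$.

* On $\mathbb G_m$, each equation has $q$ solutions, of height at most $h(z)/q+O(1)$.
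* On $\mathbb G_a$, it has one solution, of height at most $h(z)+O(\log n)$.
* If $d=2$, then $Z'=Z_{k+1}$.

Thus
$$|Z'|\ll A^c|Z_{k+1}|,\qquad h(Z')\lesssim h(Z_{k+1})+A^c|Z_{k+1}| .\tag{8}$$
Since $\beta\ge1+c\sigma$, the bounds (7) hold for $\Omega'$ and $Z'$.

*Step 2: most points are zeros at the new scale.* Put $C=n_k^\beta|Z'|+n_kh(Z')$. By (7),
$$C\lesssim n^{d+\beta-\lambda_k}/\mu.\tag{9}$$
If $k<K$, then $Z_{k+1}\subset\mathcal Z(n_{k+1})$, so (4) and (8) also give
$$C\lesssim n^{O(1/K)}\,n_k^{d+\beta-\tau},\tag{10}$$
where the constant in $O(1/K)$ does not depend on $K$. By Lemma 3,
$$|\Omega'\setminus\mathcal Z(n_k)|\ll \frac C{n_k^\nu}+\frac C{n_k^\tau V}.\tag{11}$$
We show that both terms are $o(|\Omega'|)$.

If $k=K$, the first term is at most the second. If $k<K$, then (6), (7) and (10) give
$$\frac C{n_k^\nu|\Omega'|}\lesssim n^{O(1/K)-\delta-(\kappa-\chi)\lambda_k}.$$
The affine function $x\mapsto\delta+(\kappa-\chi)x$ takes the positive values $\delta$ at $x=0$ and $(m\sigma-\kappa)(1-\lambda)$ at $x=\lambda$. So the ratio tends to $0$ if $K$ is large.

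For the second term, (6), (7) and (9) give
$$\frac C{n_k^\tau V|\Omega'|}\lesssim n^{f_1},\qquad f_1=-\delta+(\chi+\tau-1)\lambda_k .$$
If $d=1$, then $\chi+\tau<1$ and so $f_1\le-\delta$. The same bound holds if $k=K$.

If $d=2$ and $k<K$, use (10) together with $V\gtrsim n^{b+\delta}$ and $|\Omega'|\gtrsim L$. The same ratio is then $\lesssim n^{f_2+O(1/K)}$, where
$$f_2=2-\tau-m\sigma(1-\lambda)-\delta-(2+\beta-2\tau)\lambda_k .$$
Now
$$(2+\beta-2\tau)f_1+(\tau-1)f_2=(\tau-1)\big(2-\tau-m\sigma(1-\lambda)\big)-(1+\beta-\tau)\delta .$$
The right side is negative by (5), and both weights on the left are positive. So $\min(f_1,f_2)$ is at most a negative constant independent of $k$ and $K$. Again the ratio tends to $0$.

We may therefore take $\Omega_k=\Omega'\cap\mathcal Z(n_k)$ and $Z_k=Z'\cap\mathcal Z(n_k)$. This completes the construction.

Finally, some label occurs $p\ge|\Omega_0|/N_0^m\gtrsim|\Omega|/L$ times in $\Omega_0$. By (6), $pV\gtrsim U/\mu$. ∎

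## 4. Proof of Theorem 1

We use Gel'fond's criterion in the form due to Brownawell and Waldschmidt [R2, Lemma 2.3].

> Let $\gamma_1,\dots,\gamma_m\in\mathbb C$ generate a field of transcendence degree one, and let $0<x\le y$ and $\omega>0$. For infinitely many $n$, there is no $F\in\mathbb Z[T_1,\dots,T_m]$ of degree at most $n^x$ and height at most $\exp(n^y)$ with $0<|F(\gamma_1,\dots,\gamma_m)|\le\exp(-n^{x+y+\omega})$.

**Parameters.** Suppose that SV($\nu$) holds. The error term in Theorem 1 is less than $m\sigma$, so after lowering $\nu$ we may assume $\kappa>0$. Note that $\kappa+c\sigma<a\le b$.

The hypothesis on $\nu$ says that $m\sigma-\kappa$ exceeds $(\ell-1)\sigma\min\{(\kappa+c\sigma)/a,\ a/b\}$. We can therefore choose $\lambda\in(0,1)$ such that $\delta=m\sigma-\kappa-(\ell-1)\sigma\lambda>0$ and
$$a\lambda>\kappa+c\sigma\qquad\text{or}\qquad b\lambda>a.\tag{12}$$
In either case
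$$b\lambda>\kappa+c\sigma,\qquad\text{that is,}\qquad b(1-\lambda)+c\sigma<\nu-1.\tag{13}$$

Let $\omega>0$ be small, and put
$$D=n^{\max(c\sigma,\,a(1-\lambda))+\omega},\qquad H=n^{\max(c\sigma,\,b(1-\lambda))+\omega}.$$
Restrict $n$ to the infinite set given by the criterion for degree $D$ and height $e^H$.

Let $F$ be a non-constant integer polynomial with $\deg F\le D$, $\log\|F\|\le H$ and $F(\gamma_1,\dots,\gamma_m)\ne0$. Apply the criterion to $F^j$ with $j=\lfloor\min(D/\deg F,\,H/\log\|F\|)\rfloor$. This gives
$$-\log|F(\gamma_1,\dots,\gamma_m)|\le2n^\omega\big(H\deg F+D\log\|F\|\big).\tag{14}$$

Let $I_0$ be the set of $i\in\{1,\dots,N_0\}^m$ for which $\gamma(i)$ is transcendental. The remaining $i$ lie in a proper subspace, so $|I_0|\gg N_0^m$.

**The set $E$ is separated.** On $\mathbb G_a$, apply (14) to linear forms. Each term in (3) is then $\lesssim n^\omega H$, which suffices by (13).

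On $\mathbb G_m$, apply (14) to binomials. This gives
$$-\log|\xi(q)|\ll n^\omega H|q|\qquad(q\in\mathbb Z^m,\ 0<|q|\le N).$$
Fix $i\in I_K$. Arrange the numbers $\log^+(1/|\xi(i'-i)|)$, for $i'\in I_K\setminus\{i\}$, as $w_1\ge w_2\ge\cdots$.

For $k\ge2$, two of the first $k$ vectors $i'$ differ by some $q\neq0$ with $|q|\ll Nk^{-1/m}$. If $w_k\ge1$, then $|\xi(q)|\ll e^{-w_k}$. Hence $w_k\ll n^\omega HNk^{-1/m}$, and this also holds for $k=1$.

Passing to distances in $\mathbb C$ adds $O(N)$ to each term. Since $H\ge N$ and $L\le N^m$, the left side of (3) is
$$\lesssim n^\omega HNL^{1-1/m}.\tag{15}$$
As $L\ge n^\kappa$ and $\omega$ is small, it suffices to check that
$$\max\big(\sigma,\,b(1-\lambda)\big)+\sigma-\kappa/m<\nu-1 .$$
For the entry $b(1-\lambda)$, this follows from (13). For the entry $\sigma$, it follows from $\nu-1=b-\kappa>\sigma+(m\sigma-\kappa)$.

**The contradiction.** Apply Proposition 5. Let $R$ be the primitive integer polynomial whose roots are simple and form the set $Z_0$, so that $\log M(R)=h(Z_0)$. Put
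$$F=R(T_1^{i_1}\cdots T_m^{i_m})\ \text{ on }\mathbb G_m,\qquad F=R\big(\textstyle\sum i_kT_k\big)\ \text{ on }\mathbb G_a .$$
By Proposition 5 and (4),
$$\deg F\ll N_0^c|Z_0|\lesssim D_0:=\min\big(n^{a(1-\lambda)},\,n^{1+c\sigma}/\mu\big),$$
$$\log\|F\|\lesssim h(Z_0)+|Z_0|\lesssim H_0:=\min\big(n^{b(1-\lambda)},\,n^\beta/\mu\big).$$

The value $F(\gamma_1,\dots,\gamma_m)=R(\gamma(i))$ is non-zero, because $\gamma(i)$ is transcendental. Factoring $R$ gives
$$\log|R(\gamma(i))|\le-pV+h(Z_0)+O(|Z_0|N_0^c\log n).$$
Hence (14) yields
$$\max(n^\nu/\mu,\ n^b)\lesssim pV\lesssim n^{2\omega}\big(n^{b(1-\lambda)}D_0+n^{c\sigma}H_0+n^{a(1-\lambda)}H_0\big).$$
Each of the three terms in the last bracket is smaller than the left side by a fixed power of $n$:

* The first is at most $n^{b(1-\lambda)+1+c\sigma}/\mu$. By (13), the exponent is less than $\nu$.
* The second is at most $n^{c\sigma+b(1-\lambda)}$. By (13), the exponent is less than $b$.
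* Under the first alternative of (12), the third is at most $n^{a(1-\lambda)+\beta}/\mu$, with exponent less than $\nu$. Under the second alternative, it is at most $n^{a+b(1-\lambda)}$, with exponent less than $b$.

For small $\omega$ this is a contradiction. ∎

## 5. Proof of Theorem 2

Take $\ell=m$. In both cases, the hypothesis on $\nu$ allows us to choose $\lambda$ satisfying (5) and
$$(1-\lambda)(b+2\eta+d-1)<b.\tag{16}$$
Below, "almost all" means all but a proportion $o(1)$.

For almost all $i\in\{1,\dots,N_0\}^m$, there is a point $\alpha_n(i)\in\mathcal Z(n_0)$ that is $n^b$-close to $\gamma(i)$. Otherwise we could apply Proposition 5 with $I_0$ equal to the set of exceptions, and obtain a contradiction. By (TH), the points $\alpha_n(i)$ are distinct for distinct $i$.

**The approximations are almost additive.** Consider triples $(\alpha,\alpha',\alpha'')\in\mathcal Z(n_0)^3$ with $\alpha+\alpha'-\alpha''\ne0$ in $G$. On each Galois orbit of such triples, one of the functions $X$, $Y-1$ is non-zero at this sum. Its value has height $\ll1+h(\alpha)+h(\alpha')+h(\alpha'')$.

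Apply (1) on each orbit and sum, using (4). The number of such triples whose sum is within $O(\exp(-n^b))$ of the origin is
$$\ll n_0^{2(d-\tau)+d-1+b}\,n^{-b}=o(N_0^{2m}),$$
where the last step uses $d-\tau=m\sigma+\eta$ and (16). Consequently
$$\alpha_n(i)+\alpha_n(j)=\alpha_n(i+j)$$
for almost all pairs $i,j$ in the box $B_n=\{1,\dots,\lfloor N_0/3\rfloor\}^m$.

Let $e_k$ be the $k$-th unit vector. Apply this identity to the pairs $(i+e_k,j)$ and $(i,j+e_k)$. For almost all $i,j\in B_n$ we get
$$\alpha_n(i+e_k)-\alpha_n(i)=\alpha_n(j+e_k)-\alpha_n(j).$$
So there is an algebraic point $\psi_n$ such that $\alpha_n(i+e_k)-\alpha_n(i)=\psi_n$ for almost all $i\in B_n$. Clearly $\psi_n\to\gamma_k$.

**The point $\psi_n$ is eventually constant.** Apply the same count to differences between points of the two zero sets attached to $n$ and $n+1$. The number of $i$ for which $\alpha_n(i)$ and $\alpha_{n+1}(i)$ are defined and distinct is
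$$\ll n_0^{(d-\tau)+d-1+b}\,n^{-b}=o(N_0^m).$$
Hence $\psi_n=\psi_{n+1}$ for all large $n$. The limit $\gamma_k$ is therefore algebraic. ∎

## 6. Proof of Proposition 4 for $\mathbb G_a\times\mathbb G_m$

The auxiliary polynomial $Q$ and the convex body used below follow Roy's treatment of one point [R4]. The main new ingredient is an interpolation estimate for many points.

### 6.1 The multiplicities

Write $P=P_n$. If an irreducible polynomial $F$ divides $\mathcal DF$, then $\mathcal DF$ is a constant multiple of $F$. Expanding in powers of $Y$ shows that $F$ is then a constant multiple of $Y$.

Since $Y\nmid P$, an irreducible factor of $P$ of multiplicity $k$ does not divide $\mathcal D^kP$. So each of the at most $n$ factors of $P$ divides
$$Q=\sum_{j=0}^nz^j\mathcal D^jP$$
for at most $n$ values of $z$. Choose an integer $1\le z\le n^2+1$ for which $Q$ is coprime to $P$. Then $\deg Q\le n$ and $\log\|Q\|\ll n^\beta$. Both $P$ and $Q$ are non-constant, since they are small on $\Gamma(n)$.

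Homogenize $P$ and $Q$ to their own degrees. Let $\mu_\alpha$ be their intersection multiplicity at $\alpha\in\mathbb P^2(\overline{\mathbb Q})$. By Bézout's theorem, $\sum\mu_\alpha\le n^2$.

If $\alpha\in\mathcal Z(n)$, both polynomials vanish to order at least $T/2-n$ along the smooth germ $t\mapsto\alpha+\exp_G(t\mathbf 1)$. Since $\tau>1$, this gives $\mu_\alpha\ge T/4$.

Let $S=\mathbb C[X_0,X_1,X_2]/(P,Q)$. As $P,Q$ form a complete intersection, for $k\ge2n$ the graded piece $S_k$ is identified with the sum of the local rings of the intersection. Choose monomials forming a basis of $S_{2n}$. Choose also monomial multiples of $P$ and $Q$ forming a basis of $(P,Q)_{3n}$.

For a form $u$ of degree $n$, let $\mathsf A(u)$ be the square matrix whose columns are the coefficients of these multiples of $P$ and $Q$, and of $u$ times the chosen monomials. It has size $O(n^2)$. Up to a non-zero constant, its determinant is that of multiplication by $u$ from $S_{2n}$ to $S_{3n}$. Thus
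$$\Delta(u):=\det\mathsf A(u)=c_0\prod_\alpha u(\alpha)^{\mu_\alpha},\qquad c_0\ne0,\tag{17}$$
where each $\alpha$ is represented by coordinates of maximum modulus $1$.

As a polynomial in the coefficients of $u$, $\Delta$ has integer coefficients. By Hadamard's inequality, $0\le\log M(\Delta)\ll n^{2+\beta}$. The Mahler measure of a linear form lies between its largest coefficient and its length. So Gauss's lemma and the product formula give
$$n\sum\mu_\alpha h(\alpha)\le\log M(\Delta).$$
This proves (a). From $M(\Delta)\ge1$ we also get $\log|c_0|\ge-O(n^2\log n)$.

### 6.2 Interpolation

Let $(x_i,y_i)$, for $1\le i\le L'$, be distinct points of $\Gamma(n)$, and put $T'=\lfloor T/2\rfloor$. Our assumptions give
$$L'=o(n),\qquad L'T=o(n^2),\qquad L'Tn^{o(1)}\ll n^\beta .$$
Give the algebra $\mathcal A=(\mathbb C[t]/t^{T'})^{L'}$ the $\ell^1$ norm on coefficients, which is submultiplicative. Define a ring homomorphism
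$$J:\mathbb C[X,Y]\to\mathcal A,\qquad Jf=\big(f(x_i+t,\,y_ie^t)\big)_i .$$
On polynomials of degree at most $3n$, its norm is at most $e^{O(n^\beta)}$.

**Lemma 6.** *Under (TH), $J$ has a linear right inverse $\Lambda$ of norm at most $e^{O(n^\beta)}$, with values in the polynomials of degree at most $n/2$.*

*Proof.* We use a Wronskian, as in Shidlovskii's lemma. Consider a functional
$$\varphi(f)=\sum_i\big(c_i(\mathcal D)f\big)(x_i,y_i),\qquad c_i\in\mathbb C[z],\quad \deg c_i<T' .$$
By duality, it suffices to show that if $|\varphi(X^pY^q)|\le1$ for $0\le p,q\le n/4$, then every $\|c_i\|$ is at most $e^{O(n^\beta)}$. We discard the indices with $c_i=0$, and by symmetry we only bound $\|c_1\|$.

Direct differentiation gives
$$\varphi(X^pY^q)=F_q^{(p)}(0),\qquad F_q(z)=\sum_iy_i^q\,c_i(q+z)\,e^{x_iz}.$$
With $\partial=d/dz$, put
$$\pi_k(z)=\prod_{j\ne k}(z-x_j),\qquad w_{ki}=\frac{\pi_k(x_i+\partial)\,c_i}{\pi_i(x_i)},\qquad w=\det(w_{ki}).$$
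Then $w$ is a polynomial of degree less than $L'T'$.

By (TH), there is $R=\exp(n^{o(1)})\ge1$ such that $|x_i-x_j|\ge1/R$ for $i\ne j$. The coefficients of the polynomial $\pi_k(x_i+z)/\pi_i(x_i)-\delta_{ki}$ are bounded in modulus by those of $(1+Rz)^{L'}-1$.

*Lower bound for $w$.* Let $R_0=4L'^2RT$. Choose $z_0$ with $|z_0|\le3R_0L'T$ at distance at least $R_0$ from every root of every $c_i$. Then
$$|c_i^{(r)}(z_0)/c_i(z_0)|\le(T/R_0)^r .$$
So each entry of the matrix $\big(w_{ki}(z_0)/c_i(z_0)\big)$ is within $1/(2L')$ of the corresponding entry of the identity. Its determinant therefore has modulus at least $2^{-L'}$. Also $|c_i(z_0)|\ge(2+|z_0|)^{-T}\|c_i\|$. It follows that
$$\|w\|\ge e^{-O(n^\beta)}\prod_i\|c_i\|.\tag{18}$$

*Upper bound for $w$.* For each $k$ we have
$$\sum_i\pi_i(x_i)\,y_i^q\,e^{x_iz}\,w_{ki}(q+z)=\pi_k(\partial)F_q(z).$$
If $C_k$ denotes the cofactor of $w_{k1}$, Cramer's rule gives
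$$w(q+z)=\frac{e^{-x_1z}}{\pi_1(x_1)\,y_1^q}\sum_kC_k(q+z)\,\pi_k(\partial)F_q(z).$$
Since $n/5+L'\le n/4$, the Taylor coefficients of $w$ of order at most $n/5$, at each integer $0\le q\le n/4$, are at most $e^{O(n^\beta)}\prod_{i\ne1}\|c_i\|$.

Apply Newton's interpolation formula with $L'T'$ nodes taken among these integers, in increasing order, each repeated at most $n/5$ times. Distinct nodes are at distance at least $1$. So a divided difference of order $r$ is at most $2^r$ times the preceding bound. The Newton basis polynomials have length at most $(n+1)^{L'T}$. Hence
$$\|w\|\le e^{O(n^\beta)}\prod_{i\ne1}\|c_i\|.$$
Comparing with (18) proves the lemma. ∎

### 6.3 Proof of part (b)

For $g\in E$, let $\Omega_g$ be the set of intersection points that are $n^b$-close to $g$. By (TH), these sets are pairwise disjoint. For $\alpha\in\Omega_g$, let $v_\alpha$ be the largest $v\le U/T$ such that $\alpha$ is $v$-close to $g$.

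Let $E'$ be the set of $g\in E$ with $\sum_{\Omega_g}\mu_\alpha v_\alpha<U/8$. Suppose that $L'=|E'|>|E|/2$, and form $J$ and $\Lambda$ for the points of $E'$.

**A determinant estimate.** We identify forms with their dehomogenizations. For each intersection point $\alpha\in\mathbb P^2$, define $W_\alpha$ by
$$e^{-W_\alpha}=\max\big\{|u(\alpha)|:\ u\text{ a form of degree }n,\ \|u\|\le1,\ \|Ju\|\le e^{-U}\big\},$$
and let $u_\alpha$ attain the maximum. Scaled monomials show that $0\le W_\alpha\le2U$.

Take $u=\sum z_\alpha u_\alpha$ with all $|z_\alpha|=1$. Then $\mathsf A(u)$ has norm at most $e^{O(n^\beta)}$. The norms of $JP$, $JQ$ and $Ju$ are at most $e^{-U+O(n^\beta)}$, so the same is true of $J\mathsf A(u)$.

By Lemma 6, the adjoint of $\mathsf A(u)$ therefore has norm at most $e^{-U+O(n^\beta)}$ on the image of $J^*$, which has dimension $L'T'$. Multiplying the singular values gives
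$$\log|\Delta(u)|\le-L'T'U+O(n^{2+\beta}).$$
When we average over all the $z_\alpha$, the mean of $\log|u(\alpha)|$ is at least $\log|u_\alpha(\alpha)|=-W_\alpha$. So (17) gives
$$\sum\mu_\alpha W_\alpha\ge L'T'U-O(n^{2+\beta}).\tag{19}$$

**Claim.** *There is a constant $C_1\ge2$ such that, if $W=W_\alpha\ge C_1n^\beta$, then $\alpha$ lies in $G$ and is $W/(2T)$-close to a point of $E'$.*

Write $\alpha=(\alpha_0:\alpha_1:\alpha_2)$. The polynomials $X^n-\Lambda J(X^n)$ and $Y^n-\Lambda J(Y^n)$ lie in $\ker J$. Hence
$$\max(|\alpha_1|,|\alpha_2|)^n\le e^{O(n^\beta)}\big(|\alpha_0|^{n/2}+e^{-W}\big).$$
For large $C_1$, this forces $|\alpha_0|^n\ge e^{-O(n^\beta)}$. So $\alpha=(x,y)$ is an affine point, and every $f\in\ker J$ of degree at most $n$ satisfies
$$|f(x,y)|\le e^{-W+O(n^\beta)}\|f\| .$$

Write $\approx$ for equality up to an error $e^{-W+O(n^\beta)}$. Define $\Phi(f)=(\Lambda f)(x,y)$ for $f\in\mathcal A$. Since $\Lambda f\cdot\Lambda f'-\Lambda(ff')$ lies in $\ker J$, we have
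$$\Phi(ff')\approx\Phi(f)\Phi(f')$$
for $f,f'$ of norm at most $e^{O(n^\beta)}$. Similarly $\Phi(1)\approx1$, $\Phi(JX)\approx x$ and $\Phi(JY)\approx y$.

Let $\varepsilon_i$ be the identity of the $i$-th factor of $\mathcal A$. Since $\sum\varepsilon_i=1$, some $i$ has $|\Phi(\varepsilon_i)|\ge1/(2L')$. Put $t_0=\Phi(t,\dots,t)$. Then
$$\Phi(\varepsilon_it^{j+1})\approx t_0\,\Phi(\varepsilon_it^j),\qquad \varepsilon_it^{T'}=0 .$$
If $|t_0|\ge1$, descending induction on $j$ gives $\Phi(\varepsilon_i)\approx0$, which is false for large $C_1$. So $|t_0|<1$, and ascending induction gives $\Phi(\varepsilon_it^j)\approx t_0^j\Phi(\varepsilon_i)$ for $j\le T'$. In each induction, the error grows by a factor of at most $T'$.

Now apply $\Phi$ to $\varepsilon_it^{T'}$, $\varepsilon_iJX$ and $\varepsilon_iJY$, and divide by $\Phi(\varepsilon_i)$. We obtain
$$t_0^{T'}\approx0,\qquad x\approx x_i+t_0,\qquad y\approx y_ie^{t_0}.$$
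Since $|y_i|\ge e^{-O(N)}$, for large $C_1$ this gives
$$\alpha=(x_i,y_i)+\exp_G(t_0\mathbf 1+s),\qquad |t_0|^T\le e^{-W/2},\quad |s|\le e^{-W/2}.$$
The claim follows.

**Conclusion.** The points with $W_\alpha<C_1n^\beta$ contribute $O(n^{2+\beta})$ to (19). This is negligible, because $L'TU\gtrsim n^{2+\beta+\delta}$. The claim and (19) therefore give
$$\sum_{g\in E'}\sum_{\alpha\in\Omega_g}\mu_\alpha v_\alpha\ge\big(\tfrac14-o(1)\big)L'U .$$
This contradicts the definition of $E'$. The proofs of Proposition 4 and Theorem 2 are complete. ∎

## References

[LR] M. Laurent, D. Roy, *Criteria of algebraic independence with multiplicities and interpolation determinants*, Trans. Amer. Math. Soc. 351 (1999).

[NR] N. A. V. Nguyen, D. Roy, *A small value estimate in dimension two involving translations by rational points*, Int. J. Number Theory 12 (2016).

[R1] D. Roy, *An arithmetic criterion for the values of the exponential function*, Acta Arith. 97 (2001).

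[R2] D. Roy, *Small value estimates for the multiplicative group*, Acta Arith. 135 (2008). This is the source paper.

[R3] D. Roy, *Small value estimates for the additive group*, Int. J. Number Theory 6 (2010).

[R4] D. Roy, *A small value estimate for $\mathbb G_a\times\mathbb G_m$*, Mathematika 59 (2013).
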